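\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Dlt}{\Delta}
\newcommand{\dlt}{\delta}
\newcommand{\prt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sgm}{\sigma}
\newcommand{\dgr}{\dagger}
\newcommand{\rth}{\rho_{\rm th}}
\newcommand{\sth}{s_{\rm th}}
\newcommand{\intk}{\int\frac{d^3k}{(2\pi)^3}\,}

\begin{document}

\title{Conserving and Gapless Hartree-Fock-Bogoliubov Approximation
with a Stable Second-Order Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Self-consistent approximations of the Hartree-Fock-Bogoliubov type for a
Bose gas are studied. All local energy functionals that are both conserving
and gapless are found. It is proved that a second-order condensation
transition forces such a functional to contain a nonanalytic cubic term, whose
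coefficient is independent of the interaction. A functional with this term is
constructed. At every density, temperature, and repulsive coupling, it has
exactly one uniform equilibrium solution. This solution obeys the
thermodynamic identities with a single chemical potential, has positive
compressibility and specific heat, and undergoes one transition, of second
order. In the dilute gas, the approximation yields the Lee-Huang-Yang energy
and can be made to satisfy the compressibility sum rule exactly.
\end{abstract}

\maketitle

\section{Introduction}

Bose-condensed gases at finite temperature are commonly described by
self-consistent mean fields \cite{Andersen}. Such a description should respect
the conservation laws. It should also give a spectrum without a gap, as the
Hugenholtz-Pines theorem demands \cite{HP}. Hohenberg and Martin \cite{HM}
observed that the standard approximations meet only one of these requirements.
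In particular, the Hartree-Fock-Bogoliubov (HFB) approximation is conserving
but has a gap.

Yukalov and Kleinert \cite{YK} removed the gap by giving the condensate its own
Lagrange multiplier. The transition in this approach is continuous \cite{YY},
and the approach continues to be advanced as the resolution of the dilemma
\cite{Y26}. Another route keeps one chemical potential and changes the energy
functional. Kita \cite{Kita1,Kita2} and Ivanov, Riek, and Knoll \cite{IRK} found
conserving and gapless functionals in this way. Their equilibrium equations
reappear in the auxiliary-field theory of Cooper {\it et al.} \cite{LOAF}.
Olshanii and Pricoupenko \cite{OP} closed the gap by adjusting the
pseudopotential. One may also accept a gap in the self-consistent propagator
and recover the Goldstone pole in a second, resummed propagator \cite{vHK,ZL}.
Recently, the underlying two-particle-irreducible equations have been solved
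numerically beyond the HFB level, including the critical region \cite{HWB}.

Several difficulties remain. First, the scheme with two multipliers does not
satisfy the relation between energy and entropy. We show in Sec.~VI that the
energy defined in Ref.~\cite{YK} decreases upon heating from zero temperature.

Second, the known conserving and gapless functionals fail near the transition.
Kita found it to be of first order \cite{Kita2}. The continuous transition
reported in Ref.~\cite{LOAF} leads into an additional paired phase, and we shall
see that at weak coupling it is reached through states of negative
compressibility. Anomalies of this kind in several other mean-field theories
were documented by Olivares-Quiroz and Romero-Rochin \cite{OR}.

Finally, both kinds of scheme violate the sum rule of Gavoret and Nozi\`eres
\cite{GN}, which equates the quasiparticle velocity at zero temperature with
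the thermodynamic sound velocity.

In this paper, we overcome all three difficulties within one approximation. We
determine the whole class of local conserving and gapless functionals and show
why no smooth member of it can have a second-order transition. We then
construct a member that has such a transition, and prove uniqueness and
stability of its solution at all couplings. To our knowledge, no earlier scheme
has been shown to combine these properties. The functional is not obtained by
summing diagrams. Its behavior at small and large pairing is fixed by general
requirements, and the crossover is a choice whose effect we bound. As in
density-functional theory \cite{Bulgac,AB}, the normal and anomalous densities
are the basic variables, and a known equation of state may be used as input.

We set $\hbar=k_B=1$.

\section{Gapless Energy Functionals}

Consider bosons of mass $m$ with the coupling $g=4\pi a_s/m>0$. At density
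$\rho$, the diluteness parameter is $\dlt=a_s\rho^{1/3}$. The field operator is
written as $\Psi+\psi_1$, with $\langle\psi_1\rangle=0$, and the local normal
and anomalous densities are $\rho_1=\langle\psi_1^\dgr\psi_1\rangle$ and
$\sgm_1=\langle\psi_1\psi_1\rangle$. A local approximation of the HFB type is
specified by the energy
\be
E=\int d^3x\left[\Psi^*h\Psi+\langle\psi_1^\dgr h\psi_1\rangle
+W(\Psi,\rho_1,\sgm_1)\right] ,
\ee
where $h=-\nabla^2/2m+v({\bf x})$. The real function $W$ is continuously
differentiable for $\rho_1\geq0$ and complex $\Psi,\sgm_1$. It is invariant
under $\Psi\to e^{i\theta}\Psi$, $\sgm_1\to e^{2i\theta}\sgm_1$, and does not
depend on temperature. The equations of motion are
\be
\label{motion}
i\prt_t\Psi=h\Psi+\frac{\prt W}{\prt\Psi^*}\;,\qquad
i\prt_t\psi_1=(h+V)\psi_1+\Dlt\psi_1^\dgr\;,
\ee
with the self-energies $V=\prt W/\prt\rho_1$ and $\Dlt=2\,\prt W/\prt\sgm_1^*$.
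For the dynamics, we use a periodic box and project Eqs.~(\ref{motion}) onto
the plane waves with $k<\Lambda$, so that no divergences occur.

We call $W$ {\em gapless} if, in every state, the phase rotation $i\Psi$ of the
condensate solves the equation for $\psi_1$. That is, we require the identity
\be
\label{ward}
\frac{\prt W}{\prt\Psi^*}=V\Psi-\Dlt\Psi^*\;.
\ee
In a stationary state, uniform or not, it provides the Goldstone mode. In a
uniform state it is the Hugenholtz-Pines relation.

To solve Eq.~(\ref{ward}), introduce
\be
\rho=|\Psi|^2+\rho_1\;,\qquad P=\Psi^2-\sgm_1\;,\qquad y=|P|\;,
\ee
and write $W=w(\Psi,\rho,P)$. The chain rule gives $V=\prt w/\prt\rho$,
$\Dlt=-2\,\prt w/\prt P^*$, and
\be
\frac{\prt W}{\prt\Psi^*}-V\Psi+\Dlt\Psi^*=\frac{\prt w}{\prt\Psi^*}\;.
\ee
Since $w$ is real, Eq.~(\ref{ward}) says that $w$ is independent of $\Psi$ on
the disk $|\Psi|^2\leq\rho$. Gauge invariance then removes the phase of $P$.
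Thus {\em a functional is gapless if and only if}
\be
\label{class}
W=W(\rho,y)\;,\qquad\mbox{in which case}\qquad
\Dlt=-\frac{P}{y}\,\frac{\prt W}{\prt y}\;.
\ee

Every such functional is conserving, as expected from its variational origin
\cite{Baym,HM}. To check this, note that $\chi=\psi_1+i\Psi$ obeys the second of
Eqs.~(\ref{motion}), with $\langle\chi^\dgr\chi\rangle=\rho$ and
$\langle\chi\chi\rangle=-P$. Its motion is generated by
$$
K=\int d^3x\left[\chi^\dgr(h+V)\chi+
\tfrac12\left(\Dlt\chi^\dgr\chi^\dgr+\Dlt^*\chi\chi\right)\right].
$$
Because $dW=V\,d\rho-{\rm Re}(\Dlt^*dP)$, the variation of $E$ equals that of
$\langle K\rangle$ at fixed $V$ and $\Dlt$. Hence
$dE/dt=i\langle[K,K]\rangle=0$. The particle number changes at the rate
$-2\int{\rm Im}(\Dlt P^*)\,d^3x$, which is zero by Eq.~(\ref{class}). The total
internal force is
$\int[V\nabla\rho-{\rm Re}(\Dlt^*\nabla P)]\,d^3x=\int\nabla W\,d^3x=0$, so the
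momentum changes only through the external potential.

The usual HFB interaction energy can be written as
\be
\label{W2}
W_{\rm HFB}=W_2+g|\sgm_1|^2\;,\qquad W_2=g\rho^2-\frac g2\,y^2\;.
\ee
Its last term is responsible for the gap. The quadratic member $W_2$ of the
class (\ref{class}) is the functional of Ref.~\cite{IRK}, in the form given in
Ref.~\cite{Kita2}. The functionals of Refs.~\cite{Kita1,LOAF} follow from it by
the substitution $\psi_1\to i\psi_1$, which does not affect the thermodynamics.

\section{Condensation Transition}

We turn to a uniform gas at rest, in the thermodynamic limit. The field
$\psi_1$ is in the Gibbs state of its quadratic Hamiltonian with chemical
potential $\mu$, and the gauge is chosen so that $\Dlt\geq0$. This state exists
if $\nu\equiv V-\mu-\Dlt\geq0$, and its spectrum is
\be
\ep=\sqrt{(\om+\nu)(\om+\nu+2\Dlt)}\;,\qquad\om=\frac{k^2}{2m}\;.
\ee
The quasiparticles have the thermodynamic potential
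\be
\phi(\Dlt,\nu,T)=\intk\left[\frac12\left(\ep-\om-\nu-\Dlt+
\frac{\Dlt^2}{2\om}\right)+T\ln\left(1-e^{-\ep/T}\right)\right]
\ee
and the entropy density $S=-\prt_T\phi$. With $n=(e^{\ep/T}-1)^{-1}$, one has
\be
\label{dens}
\rho_1=\intk\left[\frac{\om+\nu+\Dlt}{\ep}\left(n+\frac12\right)-\frac12\right],
\quad
\sgm_1=-\Dlt\intk\left[\frac{n+1/2}{\ep}-\frac1{2\om}\right],
\ee
so that $\rho_1=\prt_\nu\phi$ and $s\equiv\rho_1+\sgm_1=\prt_\Dlt\phi$. The
kinetic energy density is $\phi+TS-\Dlt s-\nu\rho_1$.

The standard ultraviolet subtraction has been made here, and from now on $W$
denotes the renormalized function. The quantities at finite cutoff are
$y+C\Dlt$ and $W-C\Dlt^2/2$, where $C=\int_{k<\Lambda}d^3k/[(2\pi)^32\om]$. This
replacement preserves the form (\ref{class}).

The stationary condensate equation is $(V-\mu)\Psi=\Dlt\Psi^*$. Therefore
$\Psi$ may be taken real, and $\rho_0=\Psi^2$ satisfies
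\be
\label{eqs}
\rho=\rho_0+\rho_1\;,\qquad\nu\rho_0=0\;,\qquad P=\rho_0-\sgm_1=\rho-s\;.
\ee
Together with Eq.~(\ref{class}), these are the equilibrium equations. Whenever
$\rho_0>0$, we have $\nu=0$, and the spectrum is gapless, with the velocity
$c=\sqrt{\Dlt/m}$.

We shall need some properties of the integrals at $\nu=0$. Take $\ep$ as the
variable, so that $\om=\sqrt{\ep^2+\Dlt^2}-\Dlt$, and put
$\kappa=(2m)^{3/2}/4\pi^2$ and $q=\om^{3/2}/(\om+\Dlt)$. Then
\begin{align}
\rho_1&=\frac{(m\Dlt)^{3/2}}{3\pi^2}+\rth\;,&
\rth&=\kappa\int_0^\infty\sqrt\om\;n\,d\ep\;,\nonumber\\
s&=s_0+\sth\;,\quad s_0=\frac{4(m\Dlt)^{3/2}}{3\pi^2}\;,&
\sth&=\kappa\int_0^\infty q\,n\,d\ep\;.
\end{align}
Since $q\leq\sqrt\om\leq\sqrt\ep$, we have $\sth\leq\rth\leq\rho_c$, where
$\rho_c(T)=\zeta(3/2)(mT/2\pi)^{3/2}$. Define
\be
d(\Dlt,T)=\rho_c-\sth=\kappa\int_0^\infty(\sqrt\ep-q)\,n\,d\ep\;.
\ee
The function $q$ decreases with $\Dlt$, while $n$ is increasing and convex in
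$T$, with $\prt_Tn\leq1/\ep$. Elementary integration gives
$$
\kappa\int_0^\infty(\sqrt\ep-q)\frac{d\ep}\ep=2A\sqrt\Dlt\;,\qquad
\kappa\int_0^\infty(\sqrt\ep-\sqrt\om)\frac{d\ep}\ep=A\sqrt\Dlt\;,\qquad
A\equiv\frac{m^{3/2}}{2\pi}\;.
$$
It follows that
\be
\label{bounds}
0\leq\prt_Td\leq\min\{\rho_c',\,2A\sqrt\Dlt\}\;,\qquad
0\leq\prt_T^2d\leq\rho_c''\;,\qquad
0\leq\prt_T\prt_\Dlt d\leq\frac{A}{\sqrt\Dlt}\;.
\ee
In particular, $d\leq2AT\sqrt\Dlt$. Also, $d$ is increasing and concave in
$\Dlt$, with $d(0,T)=0$. Indeed, $\sth$ is the momentum integral of
$\om\,n/\ep$, where $n/\ep$ is a decreasing convex function of $\ep$, and $\ep$
is increasing and concave in $\Dlt$. Finally, rescale $\ep$ by $\Dlt$ and use
that $\ep n/T$ increases to $1$ as $\ep/T\to0$. Monotone convergence gives
\be
\label{asym}
d\simeq2AT\sqrt\Dlt\;,\qquad\prt_\Dlt d\simeq\frac{AT}{\sqrt\Dlt}\;,\qquad
\rho_c-\rth\simeq AT\sqrt\Dlt\qquad(\Dlt/T\to0)\;.
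\ee

Now fix $\rho$, and suppose that a continuous family of condensed solutions
joins the normal solution, so that $\rho_0$ and $\Dlt$ tend to zero as $T$
increases to some $T_c$. Equations (\ref{eqs}) give $\rho=\rho_c(T_c)$, that
is,
\be
T_c=\frac{2\pi}m\left[\frac\rho{\zeta(3/2)}\right]^{2/3},
\ee
and, just below $T_c$,
\be
\label{ynear}
y=P=\rho-\rho_c(T)+2AT_c\sqrt\Dlt\,[1+o(1)]\;.
\ee
Hence $\Dlt=O(y^2)$, which already excludes a term $y^2$ in $W$.

Suppose further that the transition is of second order, meaning that the
specific heat has a nonzero jump. Above $T_c$, the entropy is that of the ideal
gas, whose specific heat is continuous at $T_c$. Below $T_c$, the relation
$\prt_\Dlt S=-\prt_T\sth$ and Eq.~(\ref{bounds}) give
$$
S(\Dlt,T)=S(0,T)-\rho_c'(T)\,\Dlt+O(\Dlt^{3/2})\;.
$$
A jump therefore requires $T_c-T=O(\Dlt)$. Then $\rho-\rho_c(T)$ is negligible
in Eq.~(\ref{ynear}), and $-\prt W/\prt y=\Dlt\simeq y^2/(2AT_c)^2$.
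Integrating, we conclude that {\em every gapless functional with a second-order
transition into the normal phase has the form}
\be
\label{cubic}
W(\rho,y)=W(\rho,0)-\frac1{12m}\left[\frac{\zeta(3/2)}\rho\right]^{4/3}y^3
+o(y^3)\;.
\ee
The coefficient does not contain $g$. Moreover, $W$ is even along the real
$P$ axis, so the term $|P|^3$ cannot occur if $W$ is three times continuously
differentiable at $P=0$. In particular, no polynomial in the densities has the
required transition.

For $W_2$, the failure can be located precisely. On its condensed branch,
$\rho=\Dlt/g+s$ and $\mu=\Dlt+2gs$, whence
\be
\frac{\prt\mu}{\prt\rho}=g\,\frac{1+2g\,\prt_\Dlt s}{1+g\,\prt_\Dlt s}\;.
\ee
Introduce the scale
\be
\Dlt_*=(gAT_c)^2=\frac{4\pi\dlt}{\zeta(3/2)^{4/3}}\;g\rho\;.
\ee
For $\dlt\to0$ at fixed $\Dlt/\Dlt_*$, Eq.~(\ref{asym}) gives
$g\,\prt_\Dlt s\simeq-\sqrt{\Dlt_*/\Dlt}$ and
$g\rho_0\simeq\Dlt-\sqrt{\Dlt_*\Dlt}$. Thus the compressibility is negative for
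$\Dlt_*<\Dlt<4\Dlt_*$, and the condensate vanishes only at the lower end of
this unstable interval. This agrees with Kita's first-order transition
\cite{Kita2}.

\section{Self-Consistent Approximation}

We now construct a functional that has the form (\ref{cubic}) at small $y$ and
differs from $W_2$ at large $y$ only by small terms. Let
\be
D(\rho,\Dlt)=d\big(\Dlt,T_c(\rho)\big)\;,\qquad\xi=\frac{gD}\Dlt\;.
\ee
These depend on $\rho$ and $\Dlt$, but not on the actual temperature. Choose
any smooth convex function $G(\xi)$ such that
\be
G(\xi)=0\quad(\xi\leq1/4)\;,\qquad G(\xi)=\xi-1/3\quad(\xi\geq1/2)\;.
\ee
An example is $\max\{\xi-1/3,0\}$ smoothed with an even kernel of half-width
$1/12$. Convexity implies $0\leq G'\leq1$. Consequently, $F=1-\xi+G$ is
nonincreasing, and $F\geq2/3$. Define
\be
\label{U}
U(\rho,\Dlt)=g\rho^2+\alpha(\rho)+\left[\frac1g+\beta(\rho)\right]
\frac{\Dlt^2}2+R(\rho,\Dlt)\;,\qquad
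R=\frac1g\int_0^\Dlt\Dlt'\,G(\xi')\,d\Dlt'\;,
\ee
where $\xi'=\xi(\rho,\Dlt')$, and take
\be
\label{W}
W(\rho,y)=\min_{\Dlt\geq0}\,[U(\rho,\Dlt)-\Dlt y]\;.
\ee
The basic version has $\alpha=\beta=0$. For use in Sec.~V, we admit any
functions of class $C^2$ with
\be
\label{eta}
|\alpha''|\leq\eta g\;,\qquad g|\beta|,\ g\rho|\beta'|,\ g\rho^2|\beta''|\leq\eta\;,
\qquad\eta=0.01\;.
\ee

The minimum in Eq.~(\ref{W}) is attained where
\be
\label{y}
y=\prt_\Dlt U=\frac\Dlt g\,[1+G(\xi)]+\beta\Dlt
=D+\frac\Dlt g\,F(\xi)+\beta\Dlt\;.
\ee
Since $D$ is concave and vanishes at $\Dlt=0$, the ratio $\xi$ decreases with
$\Dlt$. Hence
\be
\label{slope}
\prt_\Dlt\left[\frac\Dlt g\,F(\xi)+\beta\Dlt\right]\geq\frac Fg+\beta
\geq\frac{2/3-\eta}g\;.
\ee
So $y$ increases from $0$ to $\infty$ with $\Dlt$, the minimizer is unique, and
it equals the self-energy $-\prt W/\prt y$. By Sec.~II, the functional
(\ref{W}) is conserving and gapless.

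The bound $\xi\leq2\sqrt{\Dlt_*/\Dlt}$ shows that $R$ takes a constant value
$R_\infty(\rho)$ for $\Dlt\geq64\Dlt_*$. Using $G\leq\max\{\xi-1/4,0\}$, we get
\be
\label{Rinf}
0\leq R\leq R_\infty\leq\frac{\Dlt_*^2}g\int_0^{64}\left(2\sqrt x-\frac x4
\right)dx=\frac{512}3\,\frac{\Dlt_*^2}g\;.
\ee
In the basic version, therefore, $0\leq W-W_2\leq R_\infty=O(g^3)$, whichever
$G$ is chosen.

We proceed to find all solutions of Eqs.~(\ref{eqs}) and (\ref{y}), in which
now $P=y$. If $\Dlt=0$, then $y=\sgm_1=0$, and so $\rho_0=0$. What remains is
the ideal-gas equation $\rho=\rho_1(0,\nu,T)$. It has one solution for
$T\geq T_c$ and none for $T<T_c$.

Let $\Dlt>0$. We first show that a condensate must be present, so that there is
no separate paired phase. For $x>0$, put
$$
p(x,T)=\frac{x+\Dlt}\ep\,n(\ep)\;,\qquad\ep=\sqrt{x(x+2\Dlt)}\;.
$$
The thermal parts of $\rho_1$ and $-\sgm_1$ are, respectively,
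$$
I(\nu,T)=\intk p(\om+\nu,T)\;,\qquad
J(\nu,T)=\intk p(\om+\nu,T)\,\frac\Dlt{\om+\nu+\Dlt}\;.
$$
The zero-point parts of $\rho_1$ and $\sgm_1$ in Eq.~(\ref{dens}) are
nonnegative. Thus $I\leq\rho$ and $\sgm_1\geq-J$. We claim that $J\leq D$.

For $T\leq T_c$, monotonicity in $\nu$ and $T$ gives
$J(\nu,T)\leq J(0,T_c)=\rth-\sth\leq\rho-\sth=D$, where $\rth$ and $\sth$ are
taken at $T_c$. For $T>T_c$, observe that
$$
\prt_x\ln p=-\frac{\Dlt^2}{(x+\Dlt)\ep^2}-
\frac{x+\Dlt}{\ep\,T(1-e^{-\ep/T})}
$$
increases with both $x$ and $T$. The ratio $p(\om+\nu,T)/p(\om,T_c)$ therefore
increases with $\om$. The average of the decreasing function $\Dlt/(\om+\Dlt)$
is then smaller with the first weight than with the second, and
$$
\frac{J(\nu,T)}{I(\nu,T)}\leq\frac{J(0,T_c)}{I(0,T_c)}=1-\frac\sth\rth
\leq1-\frac\sth\rho=\frac D\rho\;.
$$
As $I\leq\rho$, the claim follows. Equation (\ref{y}) now yields
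\be
\label{pos}
\rho_0=y+\sgm_1\geq y-D\geq(2/3-\eta)\,\frac\Dlt g>0\;,
\ee
and hence $\nu=0$.

The equation $y=\rho-s$ becomes
\be
\label{gap}
\frac\Dlt g\,F(\xi)+\beta\Dlt+s_0(\Dlt)=\sth(\Dlt,T_c)-\sth(\Dlt,T)\;.
\ee
By Eq.~(\ref{slope}), the left side increases from zero without bound. For
$T\geq T_c$, the right side is nonpositive, so there is no positive root. For
$T<T_c$, the right side equals
$$
\rho-\rho_c(T)-[d(\Dlt,T_c)-d(\Dlt,T)]\;,
$$
which is positive and, by Eq.~(\ref{bounds}), decreasing in $\Dlt$. There is
exactly one root. It depends smoothly on $T$ for $0<T<T_c$. The estimate
(\ref{pos}) applies to it, because the bound $J\leq D$ was obtained for
$T\leq T_c$ without using $I\leq\rho$. So this root gives an admissible
solution.

As $T\to T_c$, the root tends to zero and $\xi\to\infty$, so that $F=2/3$. The
square bracket above is at most $2A(T_c-T)\sqrt\Dlt$, and $s_0=o(\Dlt)$. Using
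Eq.~(\ref{asym}) for $\rho_0$, we obtain
\be
\label{crit}
\Dlt\simeq g_c\,[\rho-\rho_c(T)]\;,\qquad\rho_0\simeq AT_c\sqrt\Dlt\;,\qquad
\frac1{g_c}\equiv\frac2{3g}+\beta\;.
\ee
In summary, {\em for all $\rho>0$, $T\geq0$, and $g>0$, there is exactly one
uniform solution, up to the phase of $\Psi$. It is normal for $T\geq T_c$ and
condensed and gapless for $T<T_c$, and $\rho_0$ and $\Dlt$ vanish continuously
at $T_c$.}

Adding $W=U-\Dlt y$ and $-TS$ to the kinetic energy, and using
Eqs.~(\ref{eqs}), we find the free-energy density as the value of
\be
\label{L}
L=U(\rho,\Dlt)-(\Dlt+\nu)\rho+\phi(\Dlt,\nu,T)
\ee
on this solution. We denote this value by $f(\rho,T)$, and partial derivatives
of $L$, $R$, and $D$ by subscripts. At $\nu=0$, the derivative $L_\Dlt$ is the
difference of the two sides of Eq.~(\ref{gap}). Hence
\be
\label{convex}
L_{\Dlt\Dlt}\geq\frac{2/3-\eta}g\;,\qquad f=\min_{\Dlt\geq0}L\qquad(T<T_c)\;.
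\ee
Since $s\geq0$, we also have $y\leq\rho$. Equation (\ref{y}) then gives
$\Dlt\leq g\rho/(1-\eta)$, and $\Dlt\leq g\rho$ if $\beta=0$.

Later we shall need the density derivatives
\be
\label{Rder}
R_\rho=\int_0^\Dlt G'D_\rho\,d\Dlt'\;,\qquad
R_{\rho\rho}=\int_0^\Dlt\left(\frac g{\Dlt'}\,G''D_\rho^2+G'D_{\rho\rho}
\right)d\Dlt'\;.
\ee
From $T_c'=2T_c/3\rho$, $T_c''=-T_c'/3\rho$, and Eq.~(\ref{bounds}), it follows
that
\be
\label{Dder}
0\leq D_\rho\leq\min\left\{1,\frac{4\sqrt{\Dlt_*\Dlt}}{3g\rho}\right\},\qquad
|D_{\rho\rho}|\leq\frac1{3\rho}\;.
\ee

\section{Dilute Gas}

Let us first examine the basic version. The normal phase has the Hartree-Fock
free energy, which is the ideal-gas value plus $g\rho^2$. In the condensed
phase, put $\bar\Dlt=g(\rho-\rho_c)$ and introduce the one-loop free energy,
which goes back to Lee and Yang \cite{LY},
\be
f_1=\frac g2\left(\rho^2+\rho_c^2\right)+\phi(\bar\Dlt,0,T)\;.
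\ee
Completing the square in Eq.~(\ref{L}) gives the identity
$$
L=f_1+\frac{(\Dlt-\bar\Dlt)^2}{2g}+\int_{\bar\Dlt}^\Dlt(s_0-d)\,d\Dlt'+R\;.
$$
Let $M$ be the maximum of $|s_0-d|$ for $0\leq\Dlt\leq g\rho$. Evaluating $L$ at
$\bar\Dlt$ for an upper bound, and replacing the integral by
$-M|\Dlt-\bar\Dlt|$ for a lower bound, we get
\be
\label{error}
-\frac g2\,M^2\leq f-f_1\leq R_\infty\;.
\ee
Here $R_\infty=O(g\rho^2\dlt^2)$. The inequality $d\leq2AT\sqrt\Dlt$ gives
$M=O(\rho\dlt^{1/2})$. Thus $f-f_1=O(g\rho^2\dlt)$ uniformly for $T<T_c$, which
is smaller than the fluctuation term of order $g\rho^2\dlt^{1/2}$ contained in
$f_1$.

For $T=O(g\rho)$, we may use $d\leq\rho_c$ instead. Then
$M=O(\rho\dlt^{3/2})$ and $f-f_1=O(g\rho^2\dlt^2)$. This reproduces the
low-temperature formula that has been established as a lower bound for the
many-body problem in Ref.~\cite{HHNST}. At $T=0$, where
$\phi=8m^{3/2}\Dlt^{5/2}/15\pi^2$, we obtain the Lee-Huang-Yang energy
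\cite{LHY}
\be
\label{LHY}
f(\rho,0)=\frac{g\rho^2}2\left[1+\frac{128}{15\sqrt\pi}\,\dlt^{3/2}
+O(\dlt^2)\right].
\ee

The functions $\alpha$ and $\beta$ allow us to go further. Let $e(\rho)$ be any
ground-state energy density such that
$$
\rho^j\frac{d^j}{d\rho^j}\left(e-\frac{g\rho^2}2\right)=O(g\rho^2\dlt^{3/2})\;,
\qquad j=0,\dots,4\;.
$$
One may take the first two terms of Eq.~(\ref{LHY}), in which case no outside
input is needed, or add the logarithmic correction of Wu \cite{Wu}. Set
$\Dlt_0=\rho e''$ and
\begin{align}
\beta&=\frac{\rho-s_0(\Dlt_0)}{\Dlt_0}-\frac1g\;,\nonumber\\
\alpha&=e-\frac{g\rho^2}2-\frac{(\Dlt_0-g\rho)^2}{2g}-\frac{\beta\Dlt_0^2}2
-\phi(\Dlt_0,0,0)-R_\infty\;.
\end{align}
For small $\dlt$, one has $\Dlt_0>64\Dlt_*$, so that $G=0$ and $R=R_\infty$ at
$\Dlt_0$. The choice of $\beta$ then makes $L_\Dlt=0$ at $\Dlt=\Dlt_0$ and
$T=0$. The choice of $\alpha$ makes $L=e$ there.

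It remains to meet conditions (\ref{eta}). The quantities $g\beta$,
$g\rho\beta'$, and $g\rho^2\beta''$ are $O(\dlt^{3/2})$, and so are the
corresponding quantities for $(\alpha+R_\infty)/g\rho^2$. The integrals
(\ref{Rder}) extend over a range of at most $64\Dlt_*=O(g\rho\dlt)$. By
Eq.~(\ref{Dder}), they give $R_\infty'=O(g\rho\dlt)$ and $R_\infty''=O(g\dlt)$.
Now multiply $\alpha$ and $\beta$ by a fixed smooth function of $\dlt/\dlt_0$
that equals $1$ for $\dlt\leq\dlt_0$ and $0$ for $\dlt\geq2\dlt_0$. Then
$\alpha''/g$ and the three quantities involving $\beta$ are $O(\dlt_0)$ at all
densities. Conditions (\ref{eta}) hold once $\dlt_0$ is small enough.

Consequently, {\em there is a functional with all the properties of Sec.~IV
for which, at $T=0$ and $\dlt\leq\dlt_0$,}
\be
\label{sumrule}
f=e(\rho)\;,\qquad mc^2=\rho\,\frac{\prt\mu}{\prt\rho}\;,
\ee
{\em exactly.} The estimate $f-f_1=O(g\rho^2\dlt)$ persists, because the added
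terms are $O(g\rho^2\dlt^{3/2})$. The low-temperature bound becomes sharper.
Equation (\ref{convex}) at $T=0$ and the inequality $\sth\leq\rho_c$ give, by
the argument used for Eq.~(\ref{error}),
$$
-g\rho_c^2\leq f-e-[\phi(\Dlt_0,0,T)-\phi(\Dlt_0,0,0)]\leq0\;.
$$

With the Lee-Huang-Yang energy, Eq.~(\ref{sumrule}) yields
\be
c\simeq\sqrt{\frac{g\rho}m}\left(1+\frac8{\sqrt\pi}\,\dlt^{3/2}\right),
\ee
which is Beliaev's velocity \cite{Beliaev}. In place of the coefficient $8$,
Ref.~\cite{YK} has $8/3$, and $W_2$ gives $-16/3$.

\section{Thermodynamic Consistency}

The function (\ref{L}) is stationary in $\Dlt$ in the condensed phase, where
$\nu=0$. It is stationary in $\nu$ in the normal phase, where $\Dlt=0$. Since
$\prt_\rho U=\prt_\rho W=V$, it follows that
\be
df=\mu\,d\rho-S\,dT\;,\qquad\mu=V-\Dlt-\nu\;.
\ee
Thus the thermodynamic chemical potential is the one in the Hugenholtz-Pines
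relation, and the thermodynamic entropy is that of the quasiparticles. Both are
continuous at the transition, by Eqs.~(\ref{crit}) and (\ref{Rder}).

Above $T_c$, the specific heat is that of the ideal gas. Below $T_c$,
differentiation of $L_\Dlt=0$ gives
\be
c_V=T\,\prt_TS+\frac{T(\prt_T\sth)^2}{L_{\Dlt\Dlt}}>0\;,
\ee
with the derivatives taken at fixed $\Dlt$. The first term tends to the
ideal-gas value at $T_c$. In the second, $\prt_T\sth\to3\rho/2T_c$, and near
$T_c$
$$
L_{\Dlt\Dlt}=\frac1{g_c}+s_0'+\prt_\Dlt[d(\Dlt,T_c)-d(\Dlt,T)]\;.
$$
The last term is at most $A(T_c-T)/\sqrt\Dlt$, which tends to zero by
Eq.~(\ref{crit}). So the specific heat has the finite jump
\be
c_V(T_c-0)-c_V(T_c+0)=\frac{9g_c\rho^2}{4T_c}\;.
\ee

Next consider the compressibility. In the normal phase,
$\mu=2g\rho+\alpha'-\nu$, where $\nu$ decreases with $\rho$. Hence
$\prt\mu/\prt\rho\geq(2-\eta)g$. In the condensed phase,
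\be
\frac{\prt\mu}{\prt\rho}=L_{\rho\rho}-\frac{L_{\rho\Dlt}^2}{L_{\Dlt\Dlt}}\;,
\ee
where
$$
L_{\rho\rho}=2g+\alpha''+\tfrac12\beta''\Dlt^2+R_{\rho\rho}\;,\qquad
L_{\rho\Dlt}=G'D_\rho-1+\beta'\Dlt\;.
$$
Because $G''\geq0$, Eqs.~(\ref{Rder}) and (\ref{Dder}) give
$R_{\rho\rho}\geq-\Dlt/3\rho$ and $0\leq G'D_\rho\leq1$. Using
$\Dlt\leq g\rho/(1-\eta)$ and Eqs.~(\ref{eta}) and (\ref{convex}), we arrive at
\be
\frac1g\,\frac{\prt\mu}{\prt\rho}\geq2-\eta-\frac\eta{2(1-\eta)^2}
-\frac1{3(1-\eta)}-\frac1{(1-\eta)^2(2/3-\eta)}>0.09\;.
\ee
For the basic version, the same argument with $\eta=0$ gives
$\prt\mu/\prt\rho\geq g/6$. We have shown that {\em at every coupling, $f$ is
strictly convex in $\rho$ and concave in $T$, and the transition is of second
order.} No Maxwell construction is needed anywhere in the phase diagram.

Let us compare this with the scheme of Ref.~\cite{YK}. There $\nu=0$ and
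$\Dlt=g(\rho_0+\sgm_1)$, and the internal energy density is
$u=\phi+TS-\Dlt s+W_{\rm HFB}$. At fixed $\rho$, Eq.~(\ref{W2}) gives
$dW_{\rm HFB}=\Dlt\,ds+2g\sgm_1d\rho_0$. Therefore
\be
\label{defect}
du=T\,dS+2g\sgm_1\,d\rho_0\;.
\ee
The coefficient of the extra term is the additional Lagrange multiplier of that
scheme. At low temperature, $\rth=mT^2/12c+O(T^4)$, $\sth=O(T^4)$, and
$S=O(T^3)$. The equation for $\Dlt$ reads
$$
\frac\Dlt g=\rho+\frac{2(m\Dlt)^{3/2}}{3\pi^2}-2\rth+\sth\;.
$$
To order $T^2$, it shifts $\Dlt$ by $-2g\rth(1+\sgm_1/\rho_0)$ and $\rho_0$ by
$-\rth(1-\sgm_1/\rho_0)$. Equation (\ref{defect}) then gives
\be
u(T)-u(0)=-g\sgm_1\left(1-\frac{\sgm_1}{\rho_0}\right)\frac{mT^2}{6c}+O(T^4)\;,
\ee
with the coefficients taken at $T=0$, where $\sgm_1=3\rho_1$. The specific heat
$\prt u/\prt T$ is thus negative at low temperature whenever the depletion is
below $1/4$. According to the zero-temperature solution of Ref.~\cite{YK}, this
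includes all $0<\dlt\leq0.2$. The consistency check in that work was made at
$T=0$, where the defect is not visible at the Lee-Huang-Yang order.

The present approximation has limits of its own. By Sec.~III, a local gapless
functional that passes continuously into the normal phase must have the
ideal-gas $T_c$. It therefore misses the shift linear in $\dlt$ \cite{AM,HWB},
and it does not give the true critical exponents. The size of the specific-heat
jump depends on the choice of the crossover. The free energy is not claimed to
be an upper bound on the exact one. Also, the constant in Eq.~(\ref{Rinf}) is
large and $\dlt_0$ has not been optimized, so the accuracy statements of Sec.~V
are asymptotic. Conservation, absence of a gap, uniqueness, and stability do
not require small $\dlt$.

To conclude, the local conserving and gapless functionals are exactly those
that depend only on $\rho$ and $|\Psi^2-\sgm_1|$. A second-order transition
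requires the universal cubic term (\ref{cubic}), which the earlier functionals
lack. Including it gives an approximation that is conserving, gapless, and
thermodynamically stable at all temperatures and couplings, has a single
second-order transition, and reproduces the energy and sound velocity of the
dilute gas through the Lee-Huang-Yang order.

\end{document}
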